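\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{subthm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{subdefn}[subthm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Nor}{\mathcal N}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\n}{\mathbf n}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Matrix Models Without a Limit Law]{Confining Matrix Models Without a Limit Law}
\author{Claude}
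\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct confining polynomial potentials, in any number $d\geq 2$ of Hermitian matrices, for which the empirical law has no limit as the dimension $N$ grows. In one example the matrix $X_1$ is, with overwhelming probability, positive definite when $N\equiv 4$ and negative definite when $N\equiv 5$ modulo $20$.
\end{abstract}

\maketitle

\section{Introduction}

Large $N$ limits of matrix integrals are a meeting point of mathematical physics, the enumeration of maps and free probability (cf.\ \cite{bcg}, \cite{bipz}, \cite{gms1}, \cite{voiculescu}). One starts with a self-adjoint noncommutative polynomial $V$ in $d$ variables and the probability measure
$$dQ_N^V(X)=\frac{1}{Z_N^V}\,e^{-N\Tr V(X)}\,dX$$
on $d$-tuples of Hermitian $N\times N$ matrices. The object of study is the limit of the \emph{empirical law} $f\mapsto \frac1N\Tr f(X)$.

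For $d=1$ this limit exists whenever $V$ tends to $+\infty$ in both directions (\cite{bag}, \cite{johansson}). For $d\geq2$ it is known to exist under additional hypotheses, for instance for small perturbations of the Gaussian potential \cite{gms1} and for suitably convex potentials (\cite{gs}, \cite{jekel:convex}). Guionnet and Maurel-Segala \cite{gms3} studied general \emph{confining} potentials, the basic example being $\sum x_i^{2D}$ plus terms of lower degree. They proved that the matrices stay bounded in norm and that every limit point of the empirical law solves the Dyson--Schwinger equations. They also obtained convergence for a class of low temperature models. This leaves the following basic question.

\begin{center}
{\em Does the empirical law converge for every confining potential?}
\end{center}

A potential with a symmetry might have several phases, one of which is picked at random. It is therefore reasonable to average, and to ask for much less.

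\begin{center}
{\em Does the mean eigenvalue distribution of $X_1$ converge?}
\end{center}

We will show that the answer to both questions is no, for every $d\geq 2$. In our examples the empirical law converges almost surely along each of several arithmetic progressions, but the limits differ. They can be placed as close as we like to any finite list of laws which admit matrix approximations. Moreover, a path of potentials may be unable to avoid the ones for which convergence fails. We do not settle the related problem of whether the free energy $N^{-2}\log Z_N^V$ always converges.

The mechanism is divisibility. We take a potential whose wells are the representations of $M_4(\mathbb C)\oplus M_5(\mathbb C)$, make it expensive to use both summands, and tune the two pure phases to have the same free energy. A pure phase fits into dimension $N$ only if its block size divides $N$. Failing to fit costs a factor exponentially small in $N$, whereas we can compare the pure phases up to a bounded factor.

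The closest earlier phenomenon we know is the oscillation found by Bonnet, David and Eynard \cite{bde} in one-matrix models with several cuts (see \cite{bgk} for rigorous results). It too comes from an integrality constraint. There, however, it is a bounded term in $\log Z_N^V$, and it affects the fluctuations but not the limit law. The idea of comparing representations of an algebra through their Gaussian fluctuations is familiar from the physics of fuzzy spheres \cite{abnn}. Recently Alekseev and Thom \cite{at} showed that the metric theory of matrix algebras does not converge; their result concerns iterated suprema and infima rather than Gibbs measures.

Section two fixes notation and collects the analytic tools. Section three introduces the potentials and proves the main technical point, that a typical tuple is close \emph{in operator norm} to an exact representation. In section four we weigh the representations against each other, and in section five we deduce the counterexamples. The last section explains what separates these examples from the free energy problem.

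\section{Notation, Conventions and Standard Tools}

We write $\HH_N$ for the Hermitian matrices in $M_N=M_N(\mathbb C)$, and $\tr=\frac1N\Tr$. For a tuple $X$, both $\|X\|$ (operator norm) and $\rank X$ mean the maximum over the coordinates. The inner product is $\langle X,Y\rangle=\sum\Tr X_iY_i^*$, with norm $\|\cdot\|_2$. The measure $dX$ on $\HH_N^d$ is Euclidean volume multiplied by $(N/2\pi)^{dN^2/2}$. Singular values are listed as $s_1\geq s_2\geq\cdots$, followed by zeros. Almost sure statements will follow from the Borel--Cantelli lemma, and so hold under any coupling of the different dimensions.

\subsection{Polynomials}

Let $\F=\mathbb C\langle x_1,\ldots,x_d\rangle$, with $x_i^*=x_i$. The cyclic derivative of a word is $\D_iw=\sum_{w=ux_iv}vu$. Thus $(\D_iV(X))_i$ is the gradient of $\Tr V$ at $X$.

\begin{subdefn}
A self-adjoint $V\in\F$ is \emph{confining} if it equals $c\sum_i x_i^{2D}$, with $c>0$ and $D\geq1$, plus terms of degree less than $2D$.
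\end{subdefn}

Such potentials are confining in the sense of \cite{gms3}. If $w$ is a word of length $|w|$ and $\|X\|,\|X'\|\leq t$, then changing one letter at a time gives
\begin{equation}\label{eq:rank}
\begin{split}
\rank(w(X)-w(X'))&\leq |w|\rank(X-X'),\\
|\Tr w(X)-\Tr w(X')|&\leq |w|\,t^{|w|-1}\|X-X'\|\rank(X-X').
\end{split}
\end{equation}

\subsection{Concentration and Volumes}

\begin{subthm}[cf.\ \cite{bl}]\label{thm:conc}
Let $\nu$ be a probability measure with density $e^{-\phi}$ on a convex body in Euclidean space, where $\operatorname{Hess}\phi\geq c>0$. Every real $L$-Lipschitz function $f$ on that body satisfies
$$\operatorname{Var}f\leq L^2/c,\qquad \nu(|f-\EE f|>s)\leq 2e^{-cs^2/2L^2}.$$
\end{subthm}

For the metric $\|\cdot\|_2$, the unitary group $U(n)$ has volume $(2\pi)^{n(n+1)/2}/\prod_{k<n}k!$ (cf.\ \cite{macdonald}). The asymptotics of the Barnes $G$-function then give, for $n\geq1$,
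\begin{equation}\label{eq:vol}
\log\vol U(n)=\frac{n^2}{2}\log\frac{2\pi}{n}+\frac34n^2+\frac1{12}\log n+O(1).
\end{equation}
It matters that there is no term of order $n$.

\subsection{Small Perturbations of the GUE}

A \emph{double trace series} is an expression $\Psi=\sum c_{u,v}\tr u\,\tr v$, indexed by pairs of possibly empty words. We put $|\Psi|_R=\sum|c_{u,v}|R^{|u|+|v|}$. Let $\gamma_n$ be the Gaussian probability measure on $\HH_n^q$ with density proportional to $e^{-n\|S\|_2^2/2}$, and let $B(R)$ be the operator norm ball of radius $R$.

The next result is a variant of the perturbative theorems of Guionnet and Maurel-Segala (\cite{gms1}, \cite{gms2}). We need double traces and a cutoff, so we include a proof, which follows their method.

\begin{subthm}\label{thm:pert}
Let $\Omega_n\subset\HH_n^q$ be closed convex sets, invariant under simultaneous unitary conjugation, with $B(14)\subset\Omega_n\subset B(R)$. Let $\Psi$ be real-valued on $B(R)$, with $|\Psi|_{4R}\leq 1/8$. Then there is a number $f(\Psi)$ such that
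$$\log\int_{\Omega_n}e^{-n^2\Psi}\,d\gamma_n=n^2f(\Psi)+O(1).$$
We have $f(0)=0$ and $|f(\Psi)-f(\Psi')|\leq|\Psi-\Psi'|_R$. Under the probability measure proportional to $1_{\Omega_n}e^{-n^2\Psi}\gamma_n$, each $\tr w$ has convergent mean and variance $O(n^{-2})$.
\end{subthm}

\begin{proof}
For $0\leq\theta\leq1$ let $\nu_{n,\theta}$ be the probability measure proportional to $1_{\Omega_n}e^{-n^2\theta\Psi}\gamma_n$. All estimates will be uniform in $\theta$. In this proof we use the Euclidean norm $(\sum\tr S_i^2)^{1/2}$.

On $B(R)$, a product $\tr u\tr v$ of total degree $k$ has Lipschitz constant at most $kR^{k-1}$ and Hessian at most $k^2R^{k-2}\leq(4R)^k$. Hence Theorem \ref{thm:conc} applies to $\nu_{n,\theta}$ with $c=n^2/2$, and $\operatorname{Var}\tr w=O(|w|^2R^{2|w|}n^{-2})$.

By invariance, $\EE S_i$ is a scalar. For large $n$ we have $\nu_{n,\theta}\leq2e^{n^2/4}\gamma_n$, while $\gamma_n(|\tr S_i|>1)\leq2e^{-n^2/2}$. So this scalar has modulus at most $2$. For a unit vector $\xi$, the function $\langle S_i\xi,\xi\rangle$ is $\sqrt n$-Lipschitz. Taking $s=5$ in Theorem \ref{thm:conc} and using a $\frac14$-net of at most $9^{2n}$ unit vectors, we get
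$$\nu_{n,\theta}(\|S\|>12)\leq2qe^{-n}.$$

Put $\tau_n(w)=\EE\tr w$. Integrate by parts in $S_i$ against $w(S)$, multiplied by a Lipschitz function of $\|S\|$ which is $1$ on $B(12)$ and $0$ off $B(13)$. The tail bound lets us remove this cutoff, and the variance bound lets us factor expectations of products. We obtain
\begin{align*}
\tau_n(x_iw)={}&\sum_{w=w_1x_iw_2}\tau_n(w_1)\tau_n(w_2)\\
&-\theta\sum c_{u,v}\big(\tau_n(w\D_iu)\tau_n(v)+\tau_n(u)\tau_n(w\D_iv)\big)\\
&+O\big((|w|+1)^3R^{|w|}n^{-2}\big),
\end{align*}
with a constant independent of $w$.

For $n'\geq n$ let $\delta=\sup_w(2R)^{-|w|}|\tau_n(w)-\tau_{n'}(w)|$. This is finite because $|\tau_n(w)|\leq R^{|w|}$. Subtract the equations for $n$ and $n'$. The first sum contributes at most $4\delta(2R)^{|w|-1}$ and the second at most $2\delta|\Psi|_{4R}(2R)^{|w|-1}$. Therefore $\delta\leq5\delta/(2R)^2+O(n^{-2})$, and so $\delta=O(n^{-2})$.

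It follows that the means converge, and that $\int\Psi\,d\nu_{n,\theta}=\psi(\theta)+O(n^{-2})$ for some function $\psi$. Integrating over $\theta$ gives the expansion, with $f(\Psi)=-\int_0^1\psi$. The assertions about $f$ hold because $\gamma_n(\Omega_n)\to1$ and $|\Psi-\Psi'|\leq|\Psi-\Psi'|_R$ on $\Omega_n$.
\end{proof}

\section{Perturbations of Low Rank}

Fix $d\geq2$ and pairwise coprime integers $p_1,\ldots,p_m\geq4$, with $m\geq2$. For each $j$ fix a tuple $a^{(j)}\in\HH_{p_j}^d$ which generates $M_{p_j}$. The sizes are distinct, so $a=\bigoplus a^{(j)}$ generates $\A=\bigoplus M_{p_j}$ as a unital algebra. Representations of $\A$ will always be unital $*$-representations.

Let $I\subset\F$ be the kernel of evaluation at $a$. Since $\A$ is finite dimensional, $I$ is generated as an ideal by finitely many polynomials $r_\alpha$. Choose self-adjoint $e_j\in\F$ such that $e_j(a)$ is the unit of $M_{p_j}$, and put $z=\sum je_j$. Choose a real monic polynomial $\omega$ in one variable which annihilates every $a_i$. After replacing it by a high power, we may assume that $\omega(x_i)\in I^2$ and that $D=\deg\omega$ exceeds the degrees of all the $e_j$, $r_\alpha$ and $[z,r_\alpha]$.

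\begin{defn}\label{def:V}
For a large parameter $\kappa$, let $U=U_0+\kappa U_1$, where
$$U_0=\sum_\alpha r_\alpha^*r_\alpha,\qquad U_1=\sum_\alpha[z,r_\alpha]^*[z,r_\alpha]+\sum_i\omega(x_i)^2.$$
Let $\mathcal W$ be the set of self-adjoint polynomials of degree less than $2D$ whose coefficients have $\ell^1$-norm at most $\kappa$. Our potentials are
$$V=\kappa^{10}U+W,\qquad W\in\mathcal W.$$
\end{defn}

These are confining. From now on $C$ denotes constants which depend only on the data chosen before the definition, and in particular not on $\kappa$, $W$ or $N$. We take $\kappa$ sufficiently large in terms of these data, and then $N$ sufficiently large. The constants in $O(\cdot)$ may depend on $\kappa$ and $W$.

We first compute Hessians. Let $\rho\colon\A\to M_N$ be a representation and put $A=\rho(a)$. For $b\in M_N^d$ write $\partial_bf=\frac{d}{dt}f(A+tb)|_{t=0}$. The Hessian of $\Tr U_s$ at $A$, extended complex linearly, is $H_sb=(\partial_b\D_iU_s)_i$. For Hermitian $b$,
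$$\langle H_0b,b\rangle=2\sum_\alpha\|\partial_br_\alpha\|_2^2,\qquad
\langle H_1b,b\rangle=2\sum_\alpha\|[z(A),\partial_br_\alpha]\|_2^2.$$
As $z(A)$ is central in $\rho(\A)$, the operator $\ad z(A)$ commutes with $b\mapsto\partial_bf$ for every $f$. Hence $H_1=(\ad z(A))^2H_0$, and the Hessian of $\Tr U$ is
\begin{equation}\label{eq:hess}
H=\big(1+\kappa(\ad z(A))^2\big)H_0.
\end{equation}

\begin{lem}\label{lem:newton}
There are finite sets $\mathcal P\subset\F$ and $\mathcal Q\subset I^2$, independent of $\kappa$, with the following property. Each $r_\alpha$ is a linear combination of the polynomials $f(\D_iU)g$, $f,g\in\mathcal P$, with coefficients of modulus at most $C$, and of elements of $\mathcal Q$, with coefficients of modulus at most $C\kappa$.
\end{lem}

\begin{proof}
Take for $\rho$ the block diagonal inclusion $\A\subset M_p$, where $p=\sum p_j$. The algebra $\F/I^2$ is finite dimensional, with radical $I/I^2$. By Wedderburn's principal theorem the radical has a complementary subalgebra. Projecting along it gives a derivation $\F\to I/I^2$ which extends the quotient map on $I$. Consequently every $\A$-bimodule map $I/I^2\to M_p$ is induced by a derivation $\F\to M_p$, that is, by some $\partial_b$.

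Now $I/I^2$ is a semisimple bimodule, and every simple $\A$-bimodule occurs in $M_p$. So an element of $I/I^2$ lies in a given sub-bimodule as soon as it is killed by every $\partial_b$ which kills that sub-bimodule.

The $\D_iU_s$ belong to $I$, because $U_s\in I^2$. Suppose that $\partial_b$ kills all the $\D_iU_0$. Then $H_0$ kills the real and imaginary parts of $b$, and hence $\partial_br_\alpha=0$. Thus each $r_\alpha$ lies, modulo $I^2$, in the ideal generated by the $\D_iU_0$.

Applying the same criterion to the zero sub-bimodule, the identity $H_1=(\ad z(a))^2H_0$ shows that $\D_iU_1-[z,[z,\D_iU_0]]\in I^2$. Hence
$$e_j(\D_iU)e_l=\big(1+\kappa(j-l)^2\big)e_j(\D_iU_0)e_l+\kappa u_{ijl},$$
where $u_{ijl}\in I^2$ does not depend on $\kappa$. Since $\sum_{j,l}e_j(\D_iU_0)e_l$ equals $\D_iU_0$ modulo $I^2$, the lemma follows.
\end{proof}

Next comes the usual correction of approximate matrix units (cf.\ \cite{glimm}), with an error of small rank carried along.

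\begin{lem}\label{lem:units}
Let $N\geq p_1p_2$ and let $X\in\HH_N^d$ satisfy $\|X\|\leq R$. Suppose that each $r_\alpha(X)$ is the sum of a matrix of norm at most $\epsilon$ and a matrix of rank at most $k$, where $k\geq0$ is an integer and $\epsilon$ is small in terms of $R$. Then $X=\rho(a)+E+T$ for a representation $\rho$ and Hermitian tuples with $\|E\|\leq C_R\epsilon$ and $\rank T\leq C_Rk$.
\end{lem}

\begin{proof}
Write $\equiv$ for equality up to a term of norm at most $C_R\epsilon$ and a term of rank at most $C_Rk$. Lift the matrix units of $\A$ to fixed polynomials, compatibly with adjoints, and let $F^j_{uv}$ be their values at $X$. Up to $\equiv$, these satisfy the relations of matrix units, and $X_i$ is the linear combination of them which corresponds to $a_i$.

All but $C_Rk$ eigenvalues of $F^j_{11}$ are within $C_R\epsilon$ of $\{0,1\}$. So $F^j_{11}\equiv q_j$, its spectral projection for $[\frac12,\infty)$. Define
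$$S\colon\bigoplus_j\mathbb C^{p_j}\otimes q_j\mathbb C^N\to\mathbb C^N,\qquad S(\delta_u\otimes\xi)=F^j_{u1}\xi,$$
and let $\rho_0$ be the natural representation on the domain. Then $S^*S\equiv1$, $SS^*\equiv1$ and $X_iS\equiv S\rho_0(a_i)$. In particular $|\dim\rho_0-N|\leq C_Rk$.

If $\dim\rho_0\neq N$, then $k\geq1$. Every integer which is at least $p_1p_2$ is the dimension of a representation. So we can reach dimension $N$ by deleting and then adding summands of total dimension at most $C_Rk$. Letting $S$ vanish on the new summands preserves the three congruences.

Now $S$ is square, and a unitary polar factor $u$ of $S$ satisfies $u\equiv S$. Hence $X\equiv u\rho_0(a)u^*$. Take Hermitian parts of the two error terms.
\end{proof}

\begin{prop}\label{prop:local}
With $Q_N^V$-probability at least $1-e^{-N}$, there is a representation $\rho\colon\A\to M_N$ such that $\|X-\rho(a)\|\leq C\kappa^{-4}$.
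\end{prop}

\begin{proof}
This is an energy--entropy argument of Peierls type. For a fixed $T\in\HH_N^d$, translation invariance of $dX$ and Markov's inequality give
\begin{equation}\label{eq:markov}
Q_N^V\big(\Tr V(X)-\Tr V(X+T)\geq s\big)\leq e^{-Ns}.
\end{equation}
A Hermitian contraction of rank at most $k$ has the form $B\Sigma B^*$, where $B$ is an $N\times k$ contraction and $\Sigma$ is a diagonal matrix of signs. So, for integers $k,t\geq1$, the tuples of rank at most $k$ and norm at most $t$ contain a $\kappa^{-10}t$-net, in operator norm, with at most $e^{CkN\log\kappa}$ elements. Apply \eqref{eq:markov} to each element, with $s=\kappa t^{2D}k$. The union of all these events has probability at most
$$\sum_{k,t\geq1}e^{-kN(\kappa t^{2D}-C\log\kappa)}\leq e^{-N}.$$

Fix $X$ outside this union. Suppose that $\|X\|,\|T\|\leq t$ and $\rank T=k$. By \eqref{eq:rank}, replacing $T$ by a nearest point of the net changes $\Tr V(X+T)$ by at most $C\kappa t^{2D}k$. The same bound holds for $|\Tr W(X)-\Tr W(X+T)|$. Dividing by $\kappa^{10}$, we find that
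\begin{equation}\label{eq:stable}
\Tr U(X)-\Tr U(X+T)\leq C\kappa^{-9}t^{2D}\rank T
\end{equation}
whenever $\|X\|,\|T\|\leq t$. Here $T$ may depend on $X$, and we make three choices of it.

First, let $\mu=\|X\|$ and suppose that $\mu\geq1$. Take $T$ of rank one, replacing an eigenvalue of modulus $\mu$ by zero, and take $t=\lceil\mu\rceil$. By \eqref{eq:rank}, the left side of \eqref{eq:stable} is at least $\kappa(\mu^{2D}-C\mu^{2D-1})$. Hence $\|X\|\leq C$.

Second, let $T$ be $\pm\kappa^{-5}$ times a rank one projection in the $i$th coordinate, and zero in the others. The terms of $\Tr U(X+T)$ of order at least two in $T$ add up to at most $C\kappa^{-9}$ in modulus. So \eqref{eq:stable} gives
\begin{equation}\label{eq:grad}
\|\D_iU(X)\|\leq C\kappa^{-4}.
\end{equation}

Third, let $k$ be the number of singular values of the column $(r_\alpha(X))_\alpha$ which exceed $\kappa^{-3}$. Each $r_\alpha(X)$ is a matrix of norm at most $\kappa^{-3}$ plus one of rank at most $k$. So each element of $\mathcal Q$, evaluated at $X$, is a matrix of norm at most $C\kappa^{-6}$ plus one of rank at most $Ck$. By Lemma \ref{lem:newton} and \eqref{eq:grad}, each $r_\alpha(X)$ is therefore a matrix of norm at most $C\kappa^{-4}$ plus one of rank at most $Ck$. Lemma \ref{lem:units} now provides $\rho$ and $X'$ with
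$$\|X'-\rho(a)\|\leq C\kappa^{-4},\qquad\rank(X-X')\leq Ck.$$

Let $\mathbf u$ be the column with entries $r_\alpha$, $\sqrt\kappa\,[z,r_\alpha]$ and $\sqrt\kappa\,\omega(x_i)$, so that $\Tr U=\sum_ns_n(\mathbf u)^2$. The $k$ largest singular values of $\mathbf u(X)$ exceed $\kappa^{-3}$, whereas $\|\mathbf u(X')\|^2\leq C\kappa^{-7}$. The difference $\mathbf u(X)-\mathbf u(X')$ has rank $k'\leq Ck$, and $s_{n+k'}(\mathbf u(X'))\leq s_n(\mathbf u(X))$ for all $n$. Thus
\begin{align*}
\Tr U(X')&\leq C(k+k')\kappa^{-7}+\sum_{n>k}s_n(\mathbf u(X))^2\\
&\leq\Tr U(X)-k(\kappa^{-6}-C\kappa^{-7}).
\end{align*}
Unless $k=0$, this contradicts \eqref{eq:stable} for $T=X'-X$. Hence $k=0$ and $X=X'$.
\end{proof}

\section{The Weight of a Representation}

Up to conjugacy, a representation of dimension $N$ is given by its multiplicities $\n=(n_1,\ldots,n_m)$, with $\sum p_jn_j=N$. We realize it on $\bigoplus\mathbb C^{p_j}\otimes\mathbb C^{n_j}$ and write $A=\bigoplus a^{(j)}\otimes1$. Let $K\cong\prod U(n_j)$ be the unitary group of its commutant, and put $t_j=p_jn_j/N$. We call $\n$ \emph{pure of type $j$} if $t_j=1$.

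We will use operators built from left and right multiplications by $\A$. On the $(j,l)$ block $M_{p_j\times p_l}\otimes M_{n_j\times n_l}$ of $M_N$, they act on the first factor only, in a way which does not depend on $\n$. One example is $H_0$. Another is the positive operator $\Delta=\sum_i(\ad A_i)^2$, whose kernel is the commutant. The spectrum of $\Delta$ lies in a fixed finite set. So its inverse $\Delta^{-1}$, taken to be zero on the kernel, is a fixed polynomial in $\Delta$, and is uniformly bounded for both $\|\cdot\|$ and $\|\cdot\|_2$.

Let $\mathfrak m\subset\HH_N$ be the orthogonal complement of the commutant. The tangent space at $A$ to the unitary orbit is the image of $\mathfrak m$ under $Lh=(\ii[h,A_i])_i$, and $L^*L=\Delta$. The normal space is
$$\Nor_\n=\Big\{E\in\HH_N^d:\sum_i[A_i,E_i]=0\Big\},\qquad\dim\Nor_\n=(d-1)N^2+\sum n_j^2.$$
The kernel of $H_0$ in $\HH_N^d$ is exactly the tangent space. Indeed, $H_0b=0$ if and only if $\partial_b$ descends to a derivation $\A\to M_N$, and all such derivations are inner. Hence $H_0$ and $H$ preserve $\Nor_\n$ and are positive definite on it.

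We need a tubular neighbourhood whose width in operator norm does not depend on $N$.

\begin{lem}\label{lem:tube}
For all sufficiently small $\epsilon$, uniformly in $\n$, the following hold.
\begin{enumerate}
\item If $\|X-A\|\leq\epsilon$, then $X$ is unitarily conjugate to $A+E$ with $E\in\Nor_\n$ and $\|E\|\leq C\epsilon$.
\item If $E,E'\in\Nor_\n$ have norm at most $\epsilon$ and $u(A+E)u^*=A+E'$ for a unitary $u$, then $u\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\Theta(h)=-\ii\sum[A_i,e^{\ii h}X_ie^{-\ii h}]$ sends $\mathfrak m$ to itself. When $X=A$, its derivative at $0$ is $-\Delta$. So $h\mapsto h+\Delta^{-1}\Theta(h)$ has norm at most $C\epsilon$ at $0$, and has Lipschitz constant at most $C(\epsilon+s)$ on the operator norm ball of radius $s\leq1$. It therefore has a fixed point with $\|h\|\leq C\epsilon$. This proves (1).

For (2), we claim that every unitary $u$ and every $E\in\Nor_\n$ satisfy
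\begin{equation}\label{eq:curv}
|\langle uAu^*-A,E\rangle|\leq C\|E\|\,\|uAu^*-A\|_2^2.
\end{equation}
Let $c$ be the orthogonal projection of $u$ onto the commutant, and let $v\in K$ be a polar factor of $c$. Since $v$ is a nearest unitary to $c$,
$$\|u-v\|_2\leq2\|u-c\|_2\leq C\|uAu^*-A\|_2.$$
Write $uv^*=1+y$. Then $uA_iu^*-A_i=[y,A_i]-A_iy^*y+yA_iy^*$, and the tuple $([y,A_i])_i$ is orthogonal to $E$. This gives \eqref{eq:curv}.

In the situation of (2) we have $uAu^*-A=E'-uEu^*$, so
$$\|uAu^*-A\|_2^2=\langle uAu^*-A,E'\rangle+\langle u^*Au-A,E\rangle\leq C\epsilon\|uAu^*-A\|_2^2.$$
Hence $uAu^*=A$.
\end{proof}

By Proposition \ref{prop:local} and Lemma \ref{lem:tube}, we can fix a constant $C_0$ such that, with $\varrho=C_0\kappa^{-4}$, the tubes
$$\T_\n=\{u(A+E)u^*:u\in U(N),\ E\in\Nor_\n,\ \|E\|\leq\varrho\}$$
satisfy
\begin{equation}\label{eq:cover}
Q_N^V\Big(\bigcup_\n\T_\n\Big)\geq1-e^{-N}.
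\end{equation}
They are disjoint, since on $\T_\n$ the matrix $e_j(X)$ is close in norm to a projection of rank $p_jn_j$. Put $Z_\n=\int_{\T_\n}e^{-N\Tr V}dX$.

\begin{prop}\label{prop:weight}
There are continuous functions on $\mathcal W$ of the form
$$F_j(W)=c_j-\tr W(a^{(j)})+f_j(W),$$
where $c_j$ does not depend on $W$, $|c_j|\leq C\log\kappa$ and $|f_j|\leq1$, with the following properties.
\begin{enumerate}
\item If $\n$ is pure of type $j$, then $\log Z_\n=N^2F_j(W)+O(1)$. Conditionally on $\T_\n$, each $\tr w(X)$ has variance $O(N^{-2})$, and its mean tends to a limit $\tau_j(w)$.
\item If $\n$ is not pure and $N$ is large, then $\log Z_\n\leq N^2\sum_jt_jF_j(W)-2N$.
\end{enumerate}
\end{prop}

\begin{proof}
We split $Z_\n$ into a Gaussian factor and a correction, and estimate them in turn.

\emph{Coordinates.} By Lemma \ref{lem:tube}(2), the pair $(u,E)$ parametrizes $\T_\n$ uniquely modulo $K$. At $(1,E)$, the derivative of the parametrization sends $(h,E')\in\mathfrak m\oplus\Nor_\n$ to $\ii[h,A+E]+E'$. Its tangential component is $L(1+B_E)h$, where
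$$B_E=\Delta^{-1}\sum_i\ad A_i\,\ad E_i.$$
So, for conjugation invariant integrands, Euclidean volume on $\T_\n$ becomes
$$\frac{\vol U(N)}{\vol K}\det(\Delta|_{\mathfrak m})^{1/2}\det(1+B_E)\,dE.$$
The last determinant may be computed on $M_N$, because the range of $B_E$ lies in the complexification of $\mathfrak m$. Define $\Phi$ by
\begin{multline*}
N\Tr V(A+E)-\log\det(1+B_E)\\
=N\Tr W(A)+\tfrac12N\kappa^{10}\langle HE,E\rangle+N^2\Phi(E).
\end{multline*}
Expand the logarithm in powers of $B_E$, and recall that $h\mapsto ShS'$ has trace $\Tr S\Tr S'$. We see that $\Phi$ is a double trace series in the $E_i$, with matrix units of $\A$ allowed between the letters. Its coefficients do not depend on $N$ or $\n$, and they are affine in $W$. We count only the letters $E_i$ in the degree. Then for each fixed $c$ and large $\kappa$,
\begin{equation}\label{eq:small}
|\Phi|_{c\kappa^{-4}}\leq C_c\,\kappa^{-1}.
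\end{equation}
Indeed, $\kappa^{10}U$ contributes finitely many terms of degree at least three, with coefficients at most $C\kappa^{11}$. The polynomial $W$ contributes finitely many terms of degree at least one, with coefficients at most $C\kappa$. The determinant contributes coefficients of total size at most $C^k$ in each degree $k\geq1$.

Let $\gamma_\n$ be the Gaussian probability measure on $\Nor_\n$ with density proportional to $\exp(-\frac12N\kappa^{10}\langle HE,E\rangle)$. Then $Z_\n=G_\n J_\n$, where
$$J_\n=\int_{\|E\|\leq\varrho}e^{-N^2\Phi}\,d\gamma_\n$$
and
$$G_\n=e^{-N\Tr W(A)}\Big(\frac N{2\pi}\Big)^{\frac{dN^2}2}\frac{\vol U(N)}{\vol K}\Big(\frac{2\pi}{N\kappa^{10}}\Big)^{\frac{\dim\Nor_\n}2}\Big(\frac{\det\Delta|_{\mathfrak m}}{\det H|_{\Nor_\n}}\Big)^{\frac12}.$$

\emph{The Gaussian factor.} By the block description, $\log\det\Delta|_{\mathfrak m}$ and $\log\det H_0|_{\Nor_\n}$ are fixed quadratic forms in $\n$. Also $\vol K=\prod p_j^{n_j^2/2}\vol U(n_j)$. For $j<l$, the part of $\Nor_\n$ in the $(j,l)$ and $(l,j)$ blocks has real dimension $2(d-1)t_jt_lN^2$. By \eqref{eq:hess}, $H=(1+\kappa(j-l)^2)H_0$ on this part, while $H=H_0$ on the diagonal blocks. Using \eqref{eq:vol}, we get
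\begin{equation}\label{eq:G}
\log G_\n=N^2g(t)+\frac1{12}\Big(\log N-\sum_{n_j>0}\log n_j\Big)+O(1),
\end{equation}
where
\begin{align*}
g(t)={}&g_0(t)-\sum_jt_j\tr W(a^{(j)})-5\Big(d-1+\sum_j\frac{t_j^2}{p_j^2}\Big)\log\kappa\\
&-(d-1)\sum_{j<l}t_jt_l\log\big(1+\kappa(j-l)^2\big).
\end{align*}
Here $g_0$ is a fixed quadratic polynomial plus $\frac12\sum(t_j/p_j)^2\log(t_j/p_j)$. It is Lipschitz on the simplex and independent of $\kappa$ and $W$. If $v_j$ denotes the $j$th vertex of the simplex, then $g(v_j)=c_j-\tr W(a^{(j)})$ with $|c_j|\leq C\log\kappa$.

Put $\sigma=\sum_{j<l}t_jt_l$, and note that $1-\max_jt_j\leq m\sigma$. It follows that $|g_0(t)-\sum t_jg_0(v_j)|\leq C\sigma$. Now substitute $t_j^2=t_j-\sum_{l\neq j}t_jt_l$ in the third term of $g$. Since all $p_j\geq4$, the last two terms together give $t_jt_l$ a coefficient of at most
$$5(p_j^{-2}+p_l^{-2})\log\kappa-\log\kappa\leq-\tfrac38\log\kappa.$$
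Therefore
\begin{equation}\label{eq:convex}
g(t)\leq\sum_jt_jg(v_j)-\big(\tfrac38\log\kappa-C\big)\sigma.
\end{equation}

\emph{The correction for pure $\n$.} Let $\n$ be pure of type $j$, with $N=p_jn$. Then $\Nor_\n=\Nor^{(j)}\otimes_{\mathbb R}\HH_n$, where $\Nor^{(j)}$ is the normal space at $a^{(j)}$. Choose a basis $b_1,\ldots,b_q$ of $\Nor^{(j)}$ which is orthonormal for $p_j\langle H_0\,\cdot\,,\cdot\rangle$, and write
$$E=\kappa^{-5}\sum_sb_s\otimes S_s.$$
In the variables $S$, the measure $\gamma_\n$ is $\gamma_n$. The norm $\kappa^5\|E\|$ is equivalent to $\|S\|$, uniformly in $n$. So the region $\|E\|\leq\varrho$ is an invariant convex set lying between $B(14)$ and $B(R)$, with $R=C\kappa$. Moreover $N^2\Phi(E)=n^2\Psi(S)$ for an ordinary double trace series $\Psi$ independent of $n$, and $|\Psi|_{4R}\leq C/\kappa$ by \eqref{eq:small}. Theorem \ref{thm:pert} gives
\begin{equation}\label{eq:Jpure}
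\log J_\n=N^2f_j(W)+O(1),
\end{equation}
with $f_j$ continuous and $|f_j|\leq1$.

For pure $\n$ the logarithmic term in \eqref{eq:G} is constant, so we obtain the expansion in (1). The rest of (1) also follows from Theorem \ref{thm:pert}, because $\tr w(A+E)$ is a fixed linear combination of normalized traces of words in $S$.

\emph{The correction in general.} Choose $j$ with $t_j$ maximal. Let $P$ be the projection onto $\mathbb C^{p_j}\otimes\mathbb C^{n_j}$, of rank $N'=t_jN\geq N/m$. Let $\n'$ be the corresponding pure multiplicity vector in dimension $N'$. Compression by $P$ maps $\Nor_\n$ to $\Nor_{\n'}$ and does not increase norms. Since $E-PEP$ has rank at most $2(N-N')$, the estimates \eqref{eq:rank} and \eqref{eq:small} give
$$|N^2\Phi(E)-N'^2\Phi(PEP)|\leq CN^2(1-t_j)\qquad(\|E\|\leq\varrho),$$
where the second $\Phi$ is evaluated in dimension $N'$.

The blocks are independent under $\gamma_\n$. So $PEP$ has the same Gaussian law as $\gamma_{\n'}$, except that $N$ replaces $N'$ in the exponent. Its density with respect to $\gamma_{\n'}$ is at most $(N/N')^{dN'^2/2}\leq e^{dN^2(1-t_j)/2}$. Together with \eqref{eq:Jpure}, this gives
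$$\log J_\n\leq\log J_{\n'}+CN^2\sigma\leq N^2\sum_lt_lf_l(W)+CN^2\sigma+O(1).$$
Combining with \eqref{eq:G} and \eqref{eq:convex}, we get
$$\log Z_\n\leq N^2\sum_lt_lF_l(W)-\big(\tfrac38\log\kappa-C\big)N^2\sigma+O(\log N),$$
uniformly in $\n$. If $\n$ is not pure, then $N^2\sigma\geq N'(N-N')\geq N/m$. As $\kappa$ is large, (2) follows.
\end{proof}

\section{Divergence of the Empirical Law}

When $p_j$ divides $N$, we write $\T^{(j)}$ for the pure tube of type $j$. Each of its elements is within $C_0\kappa^{-4}$, in operator norm, of a unitary conjugate of $a^{(j)}\otimes1$.

\begin{thm}\label{thm:main}
For every sufficiently large $\kappa$ there is a $W\in\mathcal W$ with $F_1(W)=\cdots=F_m(W)$. For any such $W$, the confining potential $V=\kappa^{10}U+W$ has the following properties.
\begin{enumerate}
\item If $N$ is large and divisible by some $p_j$, then the tubes $\T^{(j)}$ with $p_j\mid N$ have total probability at least $1-2e^{-N}$. Each of them has probability bounded below by a positive constant.
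\item Along those $N$ which are divisible by $p_j$ and by no other $p_l$, the empirical law converges almost surely to $\tau_j$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\lambda$ in the cube $\prod[c_j-1,c_j+1]$, the polynomial $W_\lambda=\sum\lambda_je_j$ has coefficients of $\ell^1$-norm at most $C\log\kappa$, so it lies in $\mathcal W$. Also $\tr W_\lambda(a^{(j)})=\lambda_j$. The continuous map $\lambda\mapsto(c_j+f_j(W_\lambda))_j$ sends the cube to itself. By Brouwer's theorem it has a fixed point, and there every $F_j(W_\lambda)$ is zero.

Now suppose that the $F_j(W)$ have a common value $F$, and that some $p_j$ divides $N$. By Proposition \ref{prop:weight}, each pure tube has weight $e^{N^2F+O(1)}$. The other tubes have total weight at most $(N+1)^me^{N^2F-2N}$. Together with \eqref{eq:cover}, this proves (1). Part (2) follows from (1), the variance bound in Proposition \ref{prop:weight}, Chebyshev's inequality and the Borel--Cantelli lemma.
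\end{proof}

\begin{cor}\label{cor:example}
For every $d\geq2$ there is a confining polynomial $V$ in $d$ variables such that, for large $N$,
\begin{align*}
Q_N^V(X_1\geq\tfrac12)&\geq1-2e^{-N}&&\text{if }N\equiv4\pmod{20},\\
Q_N^V(X_1\leq-\tfrac12)&\geq1-2e^{-N}&&\text{if }N\equiv5\pmod{20}.
\end{align*}
In particular, the eigenvalue distribution of $X_1$ converges neither in distribution nor in the mean.
\end{cor}

\begin{proof}
Take $p_1=4$ and $p_2=5$, with
$$a^{(1)}_1=\operatorname{diag}(1,2,3,4),\qquad a^{(2)}_1=-\operatorname{diag}(1,2,3,4,5).$$
Let $a^{(j)}_2$ have all entries equal to one, and let any further coordinates be zero. These tuples generate $M_4$ and $M_5$. Apply Theorem \ref{thm:main} with $C_0\kappa^{-4}\leq\frac12$.
\end{proof}

By the same theorem, both events in this corollary have probability bounded away from zero along the multiples of $20$. So there the empirical law does not even concentrate.

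\begin{cor}
Let $d\geq2$, and let $\mu_1,\ldots,\mu_m$ be laws of $d$-tuples which are limits, in moments, of laws of Hermitian matrix tuples. Let $\mathcal O_j$ be a neighbourhood of $\mu_j$. Then there are a confining polynomial in $d$ variables and $m$ arithmetic progressions such that, along the $j$th progression, the empirical law converges almost surely to a law in $\mathcal O_j$.
\end{cor}

\begin{proof}
We may assume that $m\geq2$ and that the $\mathcal O_j$ are open. Take many copies of a matrix tuple with law in $\mathcal O_j$, and pad with zeros. This gives such tuples in every large dimension. Tuples which generate the full matrix algebra form a nonempty Zariski open set, so they are dense. Hence we can choose generating tuples $a^{(j)}$ with laws in $\mathcal O_j$, whose sizes $p_j$ are distinct large primes.

For each word $w$ we have $|\tau_j(w)-\tr w(a^{(j)})|\leq C_w\kappa^{-4}$, so $\tau_j\in\mathcal O_j$ for large $\kappa$. Use the progression on which $N\equiv0$ modulo $p_j$ and $N\equiv1$ modulo the other $p_l$.
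\end{proof}

Finally, the bad potentials form a wall which cannot be sidestepped within $\mathcal W$.

\begin{cor}\label{cor:wall}
With the data of Corollary \ref{cor:example}, there are nonempty open sets $\mathcal W_+,\mathcal W_-\subset\mathcal W$ such that every continuous path in $\mathcal W$ from one to the other contains a $W$ for which $\kappa^{10}U+W$ satisfies the conclusion of that corollary.
\end{cor}

\begin{proof}
The continuous function $F_1-F_2$ is positive at $(c_1-3)e_1+c_2e_2$ and negative at $(c_1+3)e_1+c_2e_2$. Both are interior points of $\mathcal W$. Take small neighbourhoods of them, and apply the intermediate value theorem and Theorem \ref{thm:main}.
\end{proof}

\section{What About the Free Energy?}

The following question is closely tied to whether the $\limsup$ in Voiculescu's definition of free entropy is a limit (cf.\ \cite{gms3}, \cite{jekel:unification}, \cite{voiculescu}).

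\begin{center}
{\em Does $N^{-2}\log Z_N^V$ converge for every confining $V$?}
\end{center}

Our examples do not answer it. In Theorem \ref{thm:main} the free energy has the same limit along all the progressions considered. The derivatives of the free energy with respect to the coefficients of $V$ are, up to sign, the mean moments. So one might have hoped to prove convergence by showing that these always converge, and then integrating.

Corollary \ref{cor:example} rules this out. Indeed, scaling $X$ gives $\EE\sum\tr(X_i\D_iV)=d$, and H\"older's inequality then bounds $\EE\tr X_1^2$ uniformly in $N$. The exceptional events in the corollary are therefore negligible, and $\EE\tr X_1$ diverges. A much larger set of such examples would decide the question.

\begin{prop}
Fix $c>0$ and $D\geq1$, and consider the affine space of confining potentials with leading part $c\sum x_i^{2D}$. If $\EE\tr X_1$ diverges on a set of positive Lebesgue measure, then the free energy diverges for some potential in this space.
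\end{prop}

\begin{proof}
The functions $V\mapsto N^{-2}\log Z_N^V$ are convex, and their derivative in the direction $x_1$ is $-\EE\tr X_1$. Suppose that they converge pointwise. The limit is then convex, hence differentiable almost everywhere. The gradients converge at every point of differentiability \cite[Theorems 24.5 and 25.5]{rockafellar}.
\end{proof}

Thus, unless the free energy itself can diverge, the wall in Corollary \ref{cor:wall} cannot be thickened to a set of positive measure.

\end{document}
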